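\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\git}{\mathrm{G}}
\newcommand{\rew}{\operatorname{reward}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{The Exact Performance of the Gittins Index Rule\\ with Multiple Plays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gittins index rule is optimal for a discounted multi-armed bandit
when one arm is played per round. With $m\geq2$ plays per round, choosing
the $m$ largest indices is no longer optimal. We determine how much it
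can lose.

For nonnegative rewards, we give the exact worst-case ratio between the
rule and an optimal policy, for every $m$ and every discount factor
$\beta$. The ratio is always at least an explicit constant
$\rho_*\approx0.8532$. Its infimum over $m$ tends to $\rho_*$ as
$\beta\to1$.

We also solve the undiscounted problem, in which Markovian jobs pay
holding costs on $m$ identical machines until they finish. We find the
exact ratio for every $m$, and its maximum is $4/3$. In particular, the
Gittins rule is a $4/3$-approximation for the expected weighted completion
time of a batch of preemptible stochastic jobs, where the previous
guarantee was $2$.

The proofs split each sample path into layers of prevailing charge. In
every layer the rule produces a fully loaded prefix followed by at most
$m$ uninterrupted pieces. This lets us apply the prefix--suffix method
that Ayalon and Cohen developed for deterministic list scheduling.
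\end{abstract}

\section{Introduction}

The Gittins index is a basic tool for dividing effort among projects that
evolve at random. Each project, or \emph{arm}, receives a number computed
from its own state and dynamics. If only one arm can be played at a time,
playing an arm of largest index maximizes the expected discounted
reward~\cite{gj}. If $m$ arms can be played at once, the natural rule takes
the $m$ largest indices. This is also Whittle's index policy~\cite{whittle}
for arms that do not change while resting. What fraction of the optimal
reward does it guarantee?

For a concrete setting, consider a laboratory with $m$ test benches and
many candidate designs. Several short experiments may each have a slightly
higher index than one long experiment. The rule then gives every bench to
the short experiments. Later, only the long one remains, and it can use
just one bench. We show that this is the worst behavior of the rule,
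however complicated the arms are.

\paragraph*{Classical benchmark.}
The rule has been known for decades to be suboptimal for $m\geq2$;
Appendix~\ref{app:example} gives an example with three arms. Earlier
analyses give sufficient conditions for optimality~\cite{pt} or additive
error bounds for index-based policies~\cite{gw,weiss}. For the scheduling
version, Megow and Vredeveld proved a multiplicative guarantee of
$2$~\cite{mv}. We know of no earlier determination of the worst-case
ratio in either version.

\paragraph*{Bandit model.}
There are $n\geq m$ independent arms. Each is a Markov chain on a countable
state space with a bounded reward function $r\geq0$. In round
$t=0,1,\ldots$, a policy plays at most $m$ distinct arms, using the
observed history and possibly private randomness. A played arm in state
$x$ pays $\beta^tr(x)$, where $0<\beta<1$, and makes one transition. The
other arms keep their states. We write $\rew(\Pi)$ for the expected total
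payment to policy $\Pi$. The index of a state is
\begin{equation}\label{eq:index}
 g(x):=\sup_{\sigma\geq1}
 \frac{\E_x\sum_{s<\sigma}\beta^sr(x_s)}{\E_x\sum_{s<\sigma}\beta^s},
\end{equation}
where $\sigma$ ranges over stopping times of the arm's trajectory
$x_0=x,x_1,\ldots$. The \emph{Gittins rule} $\git$ plays $m$ arms of
largest current index, with any nonanticipatory tie-breaking. Let
$\mathcal R(m,\beta)$ be the infimum of $\rew(\git)/\sup_\Pi\rew(\Pi)$ over
all tie-breakings and all instances with positive optimum.

\paragraph*{Our main results.}
Let $b:[0,\infty)\to(0,1]$ be the piecewise linear function with
$b(t)=\beta^t$ at the integers. Define
\begin{equation}\label{eq:L}
 \mathcal L(m,\beta):=
 \min_{\substack{T\geq1\\0\leq k<m}}
 \frac{m-(m-k)\,\beta^T}{m-(m-k)\,b\bigl(\frac{mT}{m-k}\bigr)},
\end{equation}
where $T$ and $k$ are integers. Let $z_*\approx0.4710$ be the unique root
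in $(0,1)$ of
\begin{equation}\label{eq:root}
 z\,e^{(1-z)^2/z}=1-z(1-z)\,e^{z-1},
\end{equation}
and let $\rho_*\approx0.8532$ be the common value of the two sides.

\begin{theorem}[Bandit main theorem]\label{thm:bandit}
For every $m\geq1$ and $0<\beta<1$,
\[
 \mathcal R(m,\beta)=\mathcal L(m,\beta)\geq\rho_*>0.853.
\]
Moreover,
\begin{equation}\label{eq:curve}
 \min_{m\geq1}\mathcal R(m,\beta)
 =\min_{\substack{T,\ell\in\mathbb N\\1\leq T\leq\ell}}
 \frac{\ell-T\beta^T}{\ell-T\beta^{\ell}},
\end{equation}
and this quantity tends to $\rho_*$ as $\beta\to1$. The value
$\mathcal L(m,\beta)$ is approached by deterministic two-state arms, under
every tie-breaking.
\end{theorem}

The guarantee does not depend on the number of arms, their state spaces,
or the size of the rewards. It covers, for example, Bayesian Bernoulli
bandits with arbitrary independent priors. At $m=1$ the formula equals
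$1$, which recovers the index theorem. At $m=2$ it is
$\min_T(2-\beta^T)/(2-\beta^{2T})$. The smallest value of this expression
over $\beta$ is $(2+\sqrt2)/4\approx0.8536$, so two plays are already
almost the worst case.

\paragraph*{The scheduling counterpart.}
In the \emph{job model}, independent jobs are available at time zero on
$m$ identical machines. A job is a finite Markov chain that reaches an
absorbing finished state with probability one. Every other state $x$ is a
\emph{stage}, with a length $p(x)>0$ and a holding cost $h(x)>0$. The
finished state has $h=0$. A job makes a transition once its current stage
has received $p(x)$ units of processing, and it pays $h(x)$ per unit time
whether it runs or waits. A nonanticipatory policy may preempt, migrate,
and share machines at any time, but processes each job at rate at most one.
We write $\cost(\Pi)$ for the expected total holding cost. The index is
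\begin{equation}\label{eq:job-index}
 g(x):=\sup_{\sigma\geq1}
 \frac{\E_x[h(x)-h(x_\sigma)]}{\E_x\sum_{s<\sigma}p(x_s)},
\end{equation}
where $\sigma$ is at most the absorption time. Whenever a machine is free,
the Gittins rule runs one whole stage of a job of largest index among the
unfinished jobs not in service. A job that has just ended a stage is among
the candidates.

\begin{theorem}[Holding-cost theorem]\label{thm:jobs}
On $m$ machines, the supremum of $\cost(\git)/\inf_\Pi\cost(\Pi)$ in the job
model is exactly
\[
 \rho_m:=1+\max_{0\leq k<m}\frac{\sqrt{4mk-3k^2}-k}{2m}\leq\frac43,
\]
where $k$ is an integer. In particular, $\rho_m=4/3$ whenever $3$ divides
$m$.
\end{theorem}

\begin{corollary}\label{cor:scheduling}
Suppose that all jobs are available at time zero and have positive weights.
\begin{enumerate}
\item For independent positive processing times with finite supports, the
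Gittins rule is a $4/3$-approximation for minimizing $\E\sum_jw_jC_j$ with
preemption on identical machines.
\item For deterministic jobs with chain precedence constraints, it gives a
nonpreemptive $4/3$-approximation for $\sum_jw_jC_j$. This bound on the rule
is tight.
\end{enumerate}
\end{corollary}

\subsection{Our techniques}

\paragraph*{Layers of prevailing charge.}
The \emph{charge} of an arm is the smallest index it has had so far. Weber
proved the index theorem by showing that expected rewards never exceed
expected charges, with equality if an arm is never put aside while its
index exceeds its charge~\cite{weber}. We observe that the rule still has
this property with $m$ plays. For a threshold $\theta$, the work done at
charge above $\theta$ is an initial segment of each arm's trajectory. We
call these segments a \emph{layer}. The rule serves as many of them as it
can at every moment, in all layers at once.

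\paragraph*{The prefix--suffix cut.}
Our main tool comes from Ayalon and Cohen's analysis of Smith's rule with
predicted processing times~\cite{ac}. They cut a list schedule at its
smallest machine load. The work before the cut is treated as one divisible
mass, and the single remaining piece on each machine is bounded
separately. The Gittins rule is adaptive and switches between arms, so it
is not a list schedule. Within one layer of one sample path, however, it
has the same shape. Cutting each layer at its own random time reduces the
comparison with any policy to a deterministic inequality in $m+1$ numbers.

\paragraph*{Solving the deterministic problem.}
With discounting, the marginal loss from lengthening a suffix piece changes
sign at most once. Hence each piece may be taken to be empty or infinite,
which gives~\eqref{eq:L}. With holding costs, one prefix inequality and one
suffix inequality give $4/3$. A similar marginal argument gives the exact
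value for each $m$.

\subsection{Related work}

Pandelis and Teneketzis give conditions on the rewards under which the rule
is optimal with multiple plays~\cite{pt}. Glazebrook and Wilkinson design
index-based policies for parallel machines with small additive error as
the discount rate vanishes~\cite{gw}. They build on the achievable-region
method of Bertsimas and Ni\~no-Mora~\cite{bn}, which also decomposes the
objective along index thresholds. Other policies have been analyzed for
finite horizons~\cite{fm} and for the limit of many arms and
plays~\cite{zf}. Theorem~\ref{thm:bandit} concerns the unmodified rule and
is not asymptotic.

For preemptive stochastic scheduling, Weiss bounds the additive loss of
index rules on parallel machines~\cite{weiss}. Additive bounds are also
known for multiserver queues~\cite{sgh,hs}, again by integrating over index
thresholds. Megow and Vredeveld prove a factor of $2$ for a Gittins-based
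policy~\cite{mv}. Their result allows release dates and online arrivals,
which ours does not. Without release dates, $2$ is the best earlier
guarantee for arbitrary discrete distributions that we know of, and
Corollary~\ref{cor:scheduling} lowers it to $4/3$. For chains, a factor of
$2$ follows from the in-tree algorithm of Chekuri et al.~\cite{cmns}.

The deterministic problem inside a layer has close predecessors. Our bad
instances follow the pattern of Kawaguchi and Kyan~\cite{kk}, with many
short jobs placed before a few long ones. Avidor, Azar, and Sgall proved
the ratio $4/3$ for list scheduling under the sum of squared
loads~\cite{aas}. J\"ager and Skutella used that bound for nonpreemptive
stochastic scheduling~\cite{js}. Von Aspern, Schulz, and Vairo recently
derived it from a linear program~\cite{asv}, and the scalar inequalities in
Lemma~\ref{lem:certificate} are essentially theirs. Their stochastic
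guarantees depend on the variance of the processing times, as they must for
the nonpreemptive rule they study. Skowron and Rzadca show that greedy
schedules do at least $3/4$ of the possible work by any
deadline~\cite{sr}, which is a fixed-horizon analogue of our discounted
inequality.

\subsection{Organization}

Section~\ref{sec:structure} proves two structural lemmas that hold in both
models. Section~\ref{sec:bandit} proves Theorem~\ref{thm:bandit}.
Section~\ref{sec:jobs} proves Theorem~\ref{thm:jobs} and
Corollary~\ref{cor:scheduling}. Appendix~\ref{app:curve} establishes the
properties of $\mathcal L$, and Appendix~\ref{app:example} contains the
small example.

\section{Structural reductions}\label{sec:structure}

\subsection{Common notation}

We use the word \emph{arm} in both models. In the bandit model, every state
is a stage of length $p(x)=1$, and round $t$ occupies the interval
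$[t,t+1)$ on $m$ machines. The two versions of the Gittins rule then have
the same description. An unfinished arm that is not in service is
\emph{waiting}.

Draw the whole trajectory $x_{j,0},x_{j,1},\ldots$ of every arm $j$ in
advance. A policy sees it only as processing proceeds. In this way all
policies run on the same sample path. The charge of stage $s$ of arm $j$ is
\[
 \gamma_{j,s}:=\min_{0\leq u\leq s}g(x_{j,u})\geq0.
\]
The charge of an arm is that of its current stage. A finished job has
charge zero.

\begin{lemma}[Service order]\label{lem:order}
Under the Gittins rule, the following statements hold at all times.
\begin{enumerate}
\item Every waiting arm is at the start of a stage, and its index equals its
charge.
\item If an arm is waiting, then every machine is serving an arm whose
charge is at least as large.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule never interrupts a stage and never idles a machine while an arm
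waits. At time zero all charges equal the indices, so both statements hold.
We use induction over the times at which stages end.

At such a time, let $D$ be the set of arms that have just ended a stage,
and let $W$ be the set of arms that were waiting. If $W$ is empty, no arm
has to wait afterward. Otherwise, exactly $|D|$ machines are free. Let $c$
be the largest index in $W$. By induction, every arm that was in service
had charge at least $c$.

Every arm that waits after the decision has index at most $c$. This is
clear for arms of $W$. If an arm of $D$ waits, then the $|D|$ free machines
went to other arms. One of these lies in $W$, and it was chosen because its
index is at least as large.

A waiting arm of $D$ therefore has an index no larger than its old charge.
Its new charge equals its index, which proves the first statement. Now take
an arm in service after the decision. If it was in service before and its
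charge is unchanged, that charge is at least $c$. In every other case it
has just been selected and its charge equals its index. Either way, its
charge is at least the index of every waiting arm.
\end{proof}

\subsection{Cutting a layer}

Fix a sample path and a threshold $\theta\geq0$. Processing given to a stage
of charge greater than $\theta$ is called \emph{$\theta$-work}. Charges are
nonincreasing along a trajectory, so the $\theta$-work of arm $j$ is an
initial segment of length
\[
 X_j:=\sum_{s:\,\gamma_{j,s}>\theta}p(x_{j,s})\in[0,\infty].
\]
Let $A^\Pi_\theta(t)$ be the total $\theta$-work done by policy $\Pi$ before
time $t$.

Let $T$ be the first time at which, under the Gittins rule, at most $m$ arms
have $\theta$-work left. If $T<\infty$, let $Y_1,\ldots,Y_m$ be their
remaining amounts, padded with zeros. We call the $\theta$-work done before
$T$ the \emph{prefix}, and the $Y_i$ the \emph{suffix pieces}. Put
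\begin{align}
 A(t)&:=m\min\{t,T\}+\sum_{i=1}^m\min\{Y_i,(t-T)_+\},\label{eq:A}\\
 U(t)&:=\min\Bigl\{mt,\ mT+\sum_{i=1}^m\min\{Y_i,t\}\Bigr\}.\label{eq:U}
\end{align}
If $T=\infty$, put $A(t)=U(t)=mt$.

\begin{lemma}[Prefix--suffix cut]\label{lem:cut}
On every sample path, for every $\theta$, every policy $\Pi$, and every $t$,
\[
 A^\git_\theta(t)=A(t)
 \qquad\text{and}\qquad
 A^\Pi_\theta(t)\leq U(t).
\]
If $T<\infty$, then $\sum_jX_j=mT+\sum_iY_i$.
\end{lemma}

\begin{proof}
An arm has $\theta$-work left exactly when its charge exceeds $\theta$. By
Lemma~\ref{lem:order}, if such an arm waits, then all $m$ machines do
$\theta$-work. Thus all machines do $\theta$-work before $T$. From $T$
onward at most $m$ such arms remain, so none of them waits. This proves the
formula for $A^\git_\theta$ and the identity for $\sum_jX_j$.

Any policy does at most $mt$ work by time $t$, and at most $\min\{X_j,t\}$
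of $\theta$-work on arm $j$. Write $X_j=X_j'+X_j''$, where $X_j'$ is the
part that the Gittins rule does before $T$. Then
$\min\{X_j,t\}\leq X_j'+\min\{X_j'',t\}$. The $X_j'$ sum to $mT$, and the
nonzero $X_j''$ are the suffix pieces. Summing over $j$ finishes the proof.
\end{proof}

The quantities $T$ and $Y_i$ depend on the sample path, and may be
correlated with the decisions of $\Pi$. This causes no difficulty, because
the lemma holds on each path separately.

\section{The exact ratio for discounted bandits}\label{sec:bandit}

\subsection{From rewards to layers}

For a nondecreasing sequence $F$ with $F(0)=0$ and $F(t)\leq mt$, define
\begin{equation}\label{eq:value}
 \val F:=\sum_{t\geq0}\beta^t\bigl(F(t+1)-F(t)\bigr)
 =(1-\beta)\sum_{t\geq1}\beta^{t-1}F(t).
\end{equation}
The second form shows that $\val F$ is monotone in $F$. The next lemma is
Weber's argument~\cite{weber}, combined with Lemma~\ref{lem:order}.

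\begin{lemma}[Layer identity for rewards]\label{lem:reward}
Every policy satisfies
\[
 \rew(\Pi)\leq\E\int_0^\infty\val{A^\Pi_\theta}\,d\theta,
\]
and the Gittins rule attains equality.
\end{lemma}

\begin{proof}
Fix an arm. For $c\geq0$, let
\[
 Q_c(x):=\sup_{\sigma\geq1}\E_x\sum_{s<\sigma}\beta^s\bigl(r(x_s)-c\bigr),
 \qquad V_c(x):=\max\{0,Q_c(x)\}.
\]
Conditioning on the first transition gives
$Q_c(x)=r(x)-c+\beta\,\E_xV_c(x_1)$. By~\eqref{eq:index}, $Q_c(x)>0$ for
$c<g(x)$ and $Q_c(x)\leq0$ for $c\geq g(x)$. Also, $Q_c(x)$ is Lipschitz in
$c$. Hence
\begin{equation}\label{eq:V}
 V_c(x)=Q_c(x)\quad\text{if }c\leq g(x),
 \qquad
 V_c(x)=0\quad\text{if }c\geq g(x).
\end{equation}

Let $x$ and $\gamma\leq g(x)$ be the state and charge of the arm at the
start of round $t$, and put $\Phi_t:=V_\gamma(x)$. This potential is bounded
and nonnegative, and $\Phi_0=0$. If the arm moves to $x'$, its new charge is
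$\gamma'=\min\{\gamma,g(x')\}$. We have $V_{\gamma'}(x')=V_\gamma(x')$,
because both sides vanish when $\gamma'<\gamma$. Therefore, conditionally
on the history and on the decision in round $t$,
\[
 \Phi_t-\beta\,\E\Phi_{t+1}=
 \begin{cases}
  r(x)-\gamma,&\text{if the arm is played},\\
  (1-\beta)\Phi_t,&\text{if it rests}.
 \end{cases}
\]
Multiply by $\beta^t$, take expectations, and sum over $t$. The left side
telescopes to zero. Thus the expected discounted reward of the arm equals
its expected discounted charge, minus
\[
 (1-\beta)\,\E\sum_t\beta^t\,\Phi_t\,\mathbf 1\{\text{the arm rests in round }t\}.
\]
This correction is nonnegative. Under the Gittins rule it is zero, by
Lemma~\ref{lem:order} and~\eqref{eq:V}. Finally, write each charge as
$\gamma=\int_0^\infty\mathbf 1\{\gamma>\theta\}\,d\theta$ and sum over the
arms.
\end{proof}

\subsection{Endpoint reduction}

In the bandit model, $T$ and the $Y_i$ are integers or infinite. We now
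compare $\val A$ with $\val U$.

\begin{lemma}[Empty or infinite suffixes]\label{lem:endpoint}
Fix an integer $T\geq0$ and a number $\rho>0$. The maximum of
$\rho\val U-\val A$ over $Y\in\{0,1,\ldots,\infty\}^m$ is attained at a
vector in $\{0,\infty\}^m$.
\end{lemma}

\begin{proof}
Fix $Y_2,\ldots,Y_m$, and raise $Y_1$ from $y$ to $y+1$. By~\eqref{eq:A},
one more play occurs in round $T+y$. So $\val A$ increases by $\beta^{T+y}$.

To follow $U$, put
\begin{equation}\label{eq:e}
 e(t):=m(t-T)-\sum_{i=2}^m\min\{Y_i,t\}.
\end{equation}
By~\eqref{eq:U}, the integer $U(t)$ increases by one if
$\min\{t,e(t)\}\geq y+1$, and is unchanged otherwise. The sum
in~\eqref{eq:e} has only $m-1$ terms. Hence $\min\{t,e(t)\}$ grows by at
least one whenever $t$ grows by one. Let $\tau(y)$ be the least integer $t$
with $\min\{t,e(t)\}\geq y+1$. It follows that $U(t)$ increases exactly for
$t\geq\tau(y)$, and that
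\[
 \tau(y+1)\leq\tau(y)+1.
\]
By~\eqref{eq:value}, $\val U$ increases by $\beta^{\tau(y)-1}$.

The increment of $\rho\val U-\val A$ is therefore
\[
 \beta^y\bigl(\rho\,\beta^{\tau(y)-y-1}-\beta^T\bigr).
\]
Since $\tau(y)-y$ is nonincreasing, the expression in parentheses is
nondecreasing in $y$. The increments can thus change sign only from
negative to positive. Every finite value of $Y_1$ is consequently no better
than $Y_1=0$ or the limit $Y_1\to\infty$. By dominated convergence, that
limit is the value at $Y_1=\infty$. Apply the same step to each coordinate
in turn.
\end{proof}

Suppose that $k$ suffix pieces are infinite and the others are empty. If
$k=m$ or $T=0$, then $A=U$. Otherwise, $A$ grows at rate $m$ until time $T$
and at rate $k$ afterward, while $U(t)=kt+\min\{(m-k)t,mT\}$. Summing the
geometric series gives
\begin{equation}\label{eq:two-values}
 \val A=\frac{m-(m-k)\beta^T}{1-\beta},
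 \qquad
 \val U=\frac{m-(m-k)\,b\bigl(\frac{mT}{m-k}\bigr)}{1-\beta}.
\end{equation}
The interpolation in $b$ accounts for the partly filled last round of the
term $\min\{(m-k)t,mT\}$.

\begin{proposition}[Guarantee]\label{prop:guarantee}
For every instance and every policy $\Pi$,
$\rew(\git)\geq\mathcal L(m,\beta)\rew(\Pi)$.
\end{proposition}

\begin{proof}
Put $\rho:=\mathcal L(m,\beta)$. The choice $k=0$ in~\eqref{eq:L} shows that
$\rho\leq1$. By~\eqref{eq:L} and~\eqref{eq:two-values}, we have
$\val A\geq\rho\val U$ whenever $Y\in\{0,\infty\}^m$.
Lemma~\ref{lem:endpoint} extends this to every $Y$. It also holds when
$T=\infty$, since then $A=U$. Lemma~\ref{lem:cut} now gives
\[
 \val{A^\git_\theta}=\val A\geq\rho\val U\geq\rho\val{A^\Pi_\theta}
\]
for every sample path and every $\theta$. Integrate over $\theta$, take
expectations, and apply Lemma~\ref{lem:reward}.
\end{proof}

\subsection{Two-class instances}

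\begin{proposition}[Matching instances]\label{prop:instances}
For every $m$ and $\beta$, $\mathcal R(m,\beta)\leq\mathcal L(m,\beta)$.
\end{proposition}

\begin{proof}
Fix integers $T\geq1$ and $0\leq k<m$, and let $\eta>0$. Take $k$
\emph{long} arms, which pay $1$ on every play. Take $mT$ \emph{short} arms,
which pay $1+\eta$ on their first play and nothing afterward. A long arm has
index $1$. A short arm has index $1+\eta$ before its first play and $0$
after it.

Under every tie-breaking, the Gittins rule spends the first $T$ rounds on
the short arms and then plays all long arms forever. As $\eta\to0$, its
reward tends to the value $\val A$ in~\eqref{eq:two-values}. Another policy
plays the long arms from round zero and uses its other $m-k$ plays on unused
short arms. Its reward tends to $\val U$. Choose $T$ and $k$ attaining the
minimum in~\eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bandit}]
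Propositions~\ref{prop:guarantee} and~\ref{prop:instances} give
$\mathcal R=\mathcal L$ and the claim about deterministic arms. The
remaining assertions concern only the formula~\eqref{eq:L}. They are proved
in Lemma~\ref{lem:curve}.
\end{proof}

\section{Beyond discounting: holding costs}\label{sec:jobs}

We turn to the job model. Here $T$ and all $X_j$ are finite almost surely.
Holding costs are positive, so a policy of finite cost finishes every job
almost surely. We consider only such policies. For a fixed sample path and
threshold, write $M_\theta:=\sum_jX_j$.

\subsection{From costs to layers}

\begin{lemma}[Layer identity for costs]\label{lem:cost}
There is a constant $K\geq0$, depending only on the instance, such that
every policy satisfies
\[
 \cost(\Pi)\geq K+\E\int_0^\infty\!\!\int_0^\infty
 \bigl(M_\theta-A^\Pi_\theta(t)\bigr)\,dt\,d\theta.
\]
The Gittins rule attains equality.
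\end{lemma}

\begin{proof}
Fix a job and omit its subscript. For a stage $x$ and $c\geq0$, put
\[
 Q_c(x):=\sup_{\sigma\geq1}
 \E_x\Bigl[h(x)-h(x_\sigma)-c\sum_{s<\sigma}p(x_s)\Bigr],
 \qquad V_c(x):=\max\{0,Q_c(x)\}.
\]
Let $V_c=0$ in the finished state. Conditioning on the first transition
gives
\[
 Q_c(x)=h(x)-\E_xh(x_1)-c\,p(x)+\E_xV_c(x_1).
\]
The expected absorption time is finite, so $Q_c(x)$ is Lipschitz in $c$.
Thus~\eqref{eq:V} holds again, now by~\eqref{eq:job-index}. As before,
$V_{\gamma_{s+1}}(x_{s+1})=V_{\gamma_s}(x_{s+1})$.

It follows that $H_s:=h(x_s)-V_{\gamma_s}(x_s)$ satisfies
\[
 H_s=\gamma_sp(x_s)+\E[H_{s+1}\mid x_0,\ldots,x_s]
\]
before absorption. The sequence $H_s$ is bounded and is zero at absorption.
Iterating shows that $H_s$ is the conditional expectation of
$\sum_{u\geq s}\gamma_up(x_u)$, where the sum runs over the remaining
stages.

Suppose that at time $t$ the job is in stage $s$, which has received $a$
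units of processing. Define
\[
 Z(t):=\sum_{u\geq s}\gamma_up(x_u)-\gamma_sa,
 \qquad
 N(t):=V_{\gamma_s}(x_s)+\gamma_sa\geq0.
\]
Set both to zero once the job has finished. The jobs are independent and
the policy is nonanticipatory. Hence the holding cost of the job at time $t$
equals
\[
 \E[Z(t)\mid\text{history at time }t]+N(t).
\]
The quantity $Z(t)$ is the integral over $\theta$ of the job's remaining
$\theta$-work. Summing over jobs and integrating over time, the terms $Z$
give the double integral in the statement.

It remains to integrate $N$. The job is processed at rate at most one and
eventually finishes. Therefore
\[
 \int_0^\infty N(t)\,dt\geq
 \sum_s\Bigl(p(x_s)V_{\gamma_s}(x_s)+\frac{\gamma_sp(x_s)^2}{2}\Bigr).
\]
The right side depends only on the trajectory. Let $K$ be its expectation,
summed over the jobs. Under the Gittins rule, a job in service runs at rate
one. A waiting job has $N=0$, by Lemma~\ref{lem:order} and~\eqref{eq:V}. So
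the last inequality is then an equality.
\end{proof}

\subsection{The prefix--suffix certificate}

For $T,Y_1,\ldots,Y_m\geq0$, put $M:=mT+\sum_iY_i$ and
\[
 C_A:=\int_0^\infty(M-A(t))\,dt,
 \qquad
 C_U:=\int_0^\infty(M-U(t))\,dt.
\]
Suppose that $\rho\geq1$ and that $C_A\leq\rho\,C_U$ for all $T$ and $Y$.
Then Lemmas~\ref{lem:cut} and~\ref{lem:cost} give
\begin{equation}\label{eq:lift}
 \cost(\git)\leq K+\rho\bigl(\cost(\Pi)-K\bigr)\leq\rho\cost(\Pi)
\end{equation}
for every policy $\Pi$. So it is enough to compare these two integrals.

Integrating~\eqref{eq:A} gives
\begin{equation}\label{eq:CA}
 C_A=\frac{mT^2}{2}+\sum_i\Bigl(TY_i+\frac{Y_i^2}{2}\Bigr).
\end{equation}
For $C_U$, choose a reference time $\lambda\geq0$. Use $M-U(t)\geq M-mt$ for
$t\leq\lambda$, and $M-U(t)\geq\sum_i(Y_i-t)_+$ for $t>\lambda$. This yields
\begin{equation}\label{eq:CU}
 C_U\geq m\Bigl(\lambda T-\frac{\lambda^2}{2}\Bigr)
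 +\sum_i\Bigl(\lambda Y_i+\frac{(Y_i-\lambda)_+^2}{2}\Bigr).
\end{equation}
Both expressions have one term for the whole prefix and one term for each
suffix piece. As in~\cite{ac}, we compare the terms separately.

\begin{lemma}[Certificate for $4/3$]\label{lem:certificate}
For all $m$, $T$, and $Y$, we have $C_A\leq\frac43C_U$.
\end{lemma}

\begin{proof}
Take $\lambda=3T/2$. The prefix terms match exactly, since
$\frac43(\lambda T-\lambda^2/2)=T^2/2$. For a suffix piece of length $y$,
\[
 \frac43\Bigl(\lambda y+\frac{(y-\lambda)_+^2}{2}\Bigr)-Ty-\frac{y^2}{2}
 =\begin{cases}
  y\,(T-y/2),&0\leq y\leq 3T/2,\\
  (y-3T)^2/6,&y\geq 3T/2.
 \end{cases}
\]
Both expressions are nonnegative on their ranges.
\end{proof}

\subsection{A fixed number of machines}

The certificate is tight when a third of the machines have a suffix piece of
length $3T$. For general $m$, the number of such pieces must be an integer.
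The next lemma accounts for this.

\begin{lemma}[Exact layer bound]\label{lem:fixed}
For all $m$, $T$, and $Y$, we have $C_A\leq\rho_mC_U$.
\end{lemma}

\begin{proof}
If $m=1$ or $T=0$, then $A=U$. Otherwise, scale time so that $T=1$, and put
$\varepsilon:=\rho_m-1>0$. For $0\leq k<m$, the number
$(\sqrt{4mk-3k^2}-k)/(2m)$ is the larger root of $m^2x^2+mkx-k(m-k)$. The
polynomial is therefore nonnegative at $x=\varepsilon$. Equivalently,
\begin{equation}\label{eq:eps}
 m+\frac k\varepsilon\leq\frac{(1+\varepsilon)\,m^2}{m-k}
 \qquad(0\leq k<m),
\end{equation}
with equality for a $k$ that attains the maximum defining $\rho_m$.

Let $\Delta(Y):=C_A-\rho_mC_U$. Taking $\lambda=0$ in~\eqref{eq:CU} gives
\[
 \Delta(Y)\leq \frac m2+\sum_i\Bigl(Y_i-\frac{\varepsilon Y_i^2}{2}\Bigr).
\]
So the continuous function $\Delta$ attains its maximum on $[0,\infty)^m$.
Fix a maximizer, and vary its first coordinate $y$.

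The function $e$ from~\eqref{eq:e}, now considered on the real half-line, is
convex and has slope at least one. Increasing $y$ raises $U(t)$ at unit rate
exactly when $t>y$ and $e(t)>y$. It also raises $M$ at unit rate. Hence
$\partial C_U/\partial y=\max\{y,e^{-1}(y)\}$, and
\[
 \psi(y):=\frac{\partial\Delta}{\partial y}
 =1+y-\rho_m\max\{y,e^{-1}(y)\}.
\]
The function $e(t)-t$ is nondecreasing, is negative at zero, and tends to
infinity. Let $y_0$ be its first zero.

On $[0,y_0]$ the maximum in $\psi$ equals the concave function $e^{-1}(y)$,
so $\psi$ is convex there. Since $e(1)\leq0$, we have $e^{-1}(0)\geq1$ and
$\psi(0)<0$. A zero of $\psi$ in $(0,y_0)$ is thus a change of sign from
negative to positive, and cannot be a maximum of $\Delta$. On $[y_0,\infty)$
we have $\psi(y)=1-\varepsilon y$. Consequently, either $Y_1=0$, or
$Y_1=s:=1/\varepsilon$ and $e(s)\geq s$.

The same holds for every coordinate. Let $k$ be the number of coordinates
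equal to $s$. If $k\geq1$, the inequality $e(s)\geq s$ reads
$(m-k)s\geq m$. Thus $k<m$, and every nonzero coordinate is at least
$\lambda:=m/(m-k)$. With this $\lambda$, formulas~\eqref{eq:CA}
and~\eqref{eq:CU} give
\[
 2C_A=m+2ks+ks^2,
 \qquad
 2C_U\geq\frac{m^2}{m-k}+ks^2.
\]
These formulas also hold for $k=0$. Since $2s-\varepsilon s^2=1/\varepsilon$,
we obtain
\[
 2\Delta\leq m+\frac k\varepsilon-\frac{(1+\varepsilon)\,m^2}{m-k}\leq0
\]
by~\eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jobs}]
The upper bound follows from Lemma~\ref{lem:fixed} and~\eqref{eq:lift}. For
$0\leq v\leq1$,
\[
 \Bigl(v+\frac23\Bigr)^2-(4v-3v^2)=\Bigl(2v-\frac23\Bigr)^2.
\]
Setting $v=k/m$ shows that $\rho_m\leq4/3$, with equality when $k=m/3$ is an
integer.

For the lower bound, assume $m\geq2$. Choose $k$ attaining $\rho_m$, and put
$s:=1/(\rho_m-1)$. Let $N$ be a multiple of $m-k$, and let $\eta>0$. Take
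$k$ long jobs, each consisting of $\lceil sN\rceil$ consecutive unit stages.
The holding cost of a long job is its number of unfinished stages, so its
index is always $1$. Take also $mN$ jobs with a single unit stage and holding
cost $1+\eta$. Their index is $1+\eta$.

The Gittins rule runs the single-stage jobs during $[0,N]$ and then starts
the long jobs. A comparison schedule gives each long job its own machine
from time zero. It divides the other jobs equally among the remaining $m-k$
machines. Divide both costs by $N^2/2$, and let $N\to\infty$ and $\eta\to0$.
The limits are
\[
 m+2ks+ks^2
 \qquad\text{and}\qquad
 \frac{m^2}{m-k}+ks^2.
\]
Their ratio is $\rho_m$, because~\eqref{eq:eps} is an equality for this $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scheduling}]
Let a job have weight $w$ and a processing time $P$ with support
$a_1<\cdots<a_q$. Put $a_0=0$. Represent the job by stages $1,\ldots,q$ of
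lengths $a_i-a_{i-1}$, all with holding cost $w$. After stage $i$ the job
finishes with probability $\Pr[P=a_i\mid P\geq a_i]$, and otherwise enters
stage $i+1$. Its total holding cost is $w$ times its completion time, so
Theorem~\ref{thm:jobs} applies.

A precedence chain is represented by one job whose stages are the members of
the chain. Its holding cost is the total weight of its unfinished members.
The rule never interrupts a stage, so its schedule is nonpreemptive. The
lower-bound instances above consist of chains, and their comparison
schedules are nonpreemptive too.

In both cases a job follows a single path until it finishes. Its index is
therefore a maximum over the stage at which to stop, and can be computed in
polynomial time.
\end{proof}

\section{Conclusion}

We determined the worst-case performance of the Gittins rule with several
simultaneous plays. With nonnegative discounted rewards the exact ratio is
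$\mathcal L(m,\beta)$, and the best uniform guarantee is
$\rho_*\approx0.8532$. With holding costs the exact ratio is $\rho_m$, and
the best uniform guarantee is $4/3$. In both models the worst instances are
deterministic. Randomness in the arms cannot make the ratio worse, because
the comparison holds in every layer of every sample path.

Two questions remain outside these results. First, the instances attaining
$4/3$ use holding costs that fall as a job progresses. For jobs with a fixed
weight and an unknown size, we do not claim that $4/3$ is tight. The ratio
for that subclass lies between the Kawaguchi--Kyan constant
$(1+\sqrt2)/2$~\cite{kk} and $4/3$. Second, a new arrival can displace a job
whose index exceeds its charge. Lemma~\ref{lem:order} then fails, so our
proofs do not cover release dates.

\appendix

\section{Properties of the discounted ratio}\label{app:curve}

\begin{lemma}\label{lem:curve}
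The minimum in~\eqref{eq:L} is attained. Equation~\eqref{eq:root} has a
unique root in $(0,1)$, and $\rho_*>0.853$. The minimum of
$\mathcal L(m,\beta)$ over $m$ equals the right side of~\eqref{eq:curve}.
That quantity is at least $\rho_*$ and tends to $\rho_*$ as $\beta\to1$.
\end{lemma}

\begin{proof}
\emph{Minimizing over $m$.}
Put $z:=(m-k)/m$. The quotient in~\eqref{eq:L} is
\[
 \frac{1-z\beta^T}{1-z\,b(T/z)}.
\]
It lies between $1-z\beta^T$ and $1$, so it tends to $1$ as $T\to\infty$ or
$z\to0$. Hence the minima in~\eqref{eq:L} and~\eqref{eq:curve} are attained.

Fix $T$ and an integer $\ell\geq T$. On the interval
$T/(\ell+1)\leq z\leq T/\ell$, the function $z\,b(T/z)$ is affine. The
quotient is therefore monotone there, and is smallest at an endpoint. These
intervals cover $(0,1]$. At $z=T/\ell$ the quotient equals
$(\ell-T\beta^T)/(\ell-T\beta^\ell)$, and this value occurs for $m=\ell$ and
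$k=\ell-T$. This proves the formula in~\eqref{eq:curve}.

\smallskip\noindent\emph{Minimizing over $\beta$.}
With $z=T/\ell$ and $u=T\ln(1/\beta)$, the last quotient is
\[
 f(z,u):=\frac{1-ze^{-u}}{1-ze^{-u/z}},
 \qquad 0<z\leq1,\quad u>0.
\]
We have $f(1,u)=1$. For $z<1$,
\[
 0<1-f(z,u)=\frac{z(e^{-u}-e^{-u/z})}{1-ze^{-u/z}}\leq\min\{u,\,ze^{-u}\}.
\]
For the bound $u$, note that the numerator is at most $u(1-z)$ and the
denominator is at least $1-z$. The other bound follows from
$f\geq1-ze^{-u}$. Thus $f$ attains a minimum $\rho<1$ at an interior point.

At that point, the function $1-ze^{-u}-\rho(1-ze^{-u/z})$ and both of its
partial derivatives vanish. The derivatives give
\[
 ze^{-u}=\rho e^{-u/z},
 \qquad
 e^{-u}=\rho e^{-u/z}\Bigl(1+\frac uz\Bigr).
\]
Dividing these equations shows that $u=1-z$. The first equation then gives
$\rho=ze^{(1-z)^2/z}$. The vanishing of the function itself gives
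$\rho=1-z(1-z)e^{z-1}$. So $z$ solves~\eqref{eq:root}.

\smallskip\noindent\emph{The root.}
Let $d(z)$ be the left side of~\eqref{eq:root} minus its right side. Then
\[
 d'(z)=(z^2+z-1)\Bigl(\frac{e^{(1-z)^2/z}}{z}-e^{z-1}\Bigr).
\]
The second factor is positive on $(0,1)$. Hence $d$ decreases until
$z=(\sqrt5-1)/2$ and increases afterward. Since $d(0+)=\infty$ and $d(1)=0$,
it has exactly one root in $(0,1)$. This identifies $\rho$ with $\rho_*$.
Direct evaluation gives $d(0.470)>0>d(0.472)$. The right side
of~\eqref{eq:root} decreases on this interval and exceeds $0.853$ at
$z=0.472$. Thus $\rho_*>0.853$.

\smallskip\noindent\emph{The limit.}
Take $T=\lceil(1-z_*)/\ln(1/\beta)\rceil$ and $\ell=\lceil T/z_*\rceil$. As
$\beta\to1$, the pair $(z,u)$ tends to $(z_*,1-z_*)$, so $f(z,u)\to\rho_*$.
\end{proof}

\section{A three-arm example}\label{app:example}

Let $m=2$ and $\beta=1/2$. One arm pays $1$ on every play. Two other arms pay
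$1+\eta$ once and nothing afterward, where $\eta>0$ is small. The Gittins
rule plays the two short arms in round zero and the long arm from round one
onward. It earns $2(1+\eta)+1$.

A better policy plays the long arm in every round, and plays the short arms
in rounds zero and one. It earns $2+\frac32(1+\eta)$. As $\eta\to0$, the
ratio tends to $6/7$. This equals $\mathcal L(2,1/2)$, so by
Theorem~\ref{thm:bandit} no instance with two plays and discount factor
$1/2$ is worse.

\end{document}
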